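\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\cofM}{\mathrm{cof}(\mathcal{M})}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\cofN}{\mathrm{cof}(\mathcal{N})}
\newcommand{\down}{{\downarrow}}

\title{Capturing schemes from weak diamonds and from one Cohen real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cruz Chapital, Guzm\'an and Todor\v{c}evi\'c proved that $\Diamond$ implies the capturing axiom $FCA(part)$. We prove that the parametrized principle $\Diamond(\nonM)$ is enough, and that this is optimal in Cicho\'n's diagram. The axiom also follows from $\clubsuit+\cofM=\omega_1$, and it is forced by a single Cohen real. The proofs rest on a $ZFC$ theorem which transfers capturing from one scheme to another, and which shows that $FCA$ and $FCA(part)$ are equivalent. Lastly, $FCA$ fails in the random model and does not follow from $\clubsuit$.
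\end{abstract}
\maketitle

This paper asks how much guessing is needed to obtain a fully capturing construction scheme. Construction schemes were introduced by Todor\v{c}evi\'c in \cite{Tod}. They are coherent families of finite subsets of $\omega_1$ along which an uncountable structure can be assembled from finite pieces. The axiom $FCA$ asserts that there are fully capturing schemes of every type, and $FCA(part)$ asks in addition that capturing occur in every cell of a prescribed partition of the levels. Among the consequences of the latter are coherent and full Suslin trees, entangled sets of reals and strong $S$-spaces (see \cite{CGT} and \cite{Thesis}).

Two ways of obtaining $FCA(part)$ appear in the literature. Cruz Chapital, Guzm\'an and Todor\v{c}evi\'c \cite{CGT}, completing an argument from \cite{Tod}, derived it from Jensen's $\Diamond$. Kalajdzievski and L\'opez \cite{KL} obtained it by adding uncountably many Cohen reals. Weaker hypotheses have been shown to give parts of the axiom: Cruz \cite{Cruz} split capturing into a $\rho$-part and a $\Delta$-part, and derived an axiom $CA^\rho$ from $\clubsuit$ and an axiom $FCA^\Delta$ from $CH$. On the negative side, the $P$-ideal dichotomy, which is compatible with $CH$, rules out even $2$-capturing schemes \cite{CGT2}. Our main result improves both of the existence theorems.

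\begin{maintheorem}
$FCA(part)$ holds in each of the following situations:
\begin{enumerate}[label=$(\alph*)$]
\item under $\Diamond(\nonM)$,
\item under $\clubsuit+\cofM=\omega_1$,
\item after adding one Cohen real to any model of $ZFC$.
\end{enumerate}
Moreover, if $\mathfrak{x}$ is one of the ten invariants of Cicho\'n's diagram, then $\Diamond(\mathfrak{x})$ provably implies $FCA$ if and only if $\mathfrak{x}$ is $\nonM$, $\cofM$ or $\cofN$.
\end{maintheorem}

Here $\Diamond(\mathfrak{x})$ is the parametrized diamond of Moore, Hru\v{s}\'ak and D\v{z}amonja \cite{MHD}. Each of $(a)$, $(b)$ and $(c)$ was known to produce a Suslin tree, by \cite{MHD}, Brendle \cite{Brendle} and Shelah \cite{Shelah} respectively.

In Section \ref{schemes} we review construction schemes. For the convenience of the reader, we list the steps that follow.
\begin{enumerate}
\item \textbf{A transfer theorem} (Section \ref{transfer}). Full capturing asks that an uncountable set meet all the pieces of some member of the scheme, and that it meet them in the same position. We show that the second demand can be dropped. If a scheme with very many pieces satisfies the first demand, a Ramsey argument converts it into a fully capturing scheme of any given type, with any given partition. In particular, $FCA$ is equivalent to $FCA(part)$.
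\item \textbf{Weak diamonds} (Section \ref{diamonds}). Once positions no longer matter, a short recursion suffices. It uses only a nonmeager system of enumerations of the countable limit ordinals, which both $(a)$ and $(b)$ provide. This gives also a new proof of the theorem of \cite{CGT}.
\item \textbf{One Cohen real} (Section \ref{cohen}). A Cohen real turns any scheme of the ground model into an input for the transfer theorem.
\item \textbf{Optimality} (Section \ref{limits}). $FCA$ implies $\covN=\omega_1$ and $\cofM=\mathfrak{d}$.
\end{enumerate}
The following table summarizes what this gives for the problems about $FCA$ posed at the end of \cite{CGT}.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Question} & \textbf{Answer}\\ \hline
Does $FCA$ imply $FCA(part)$? & Yes\\ \hline
Does $FCA$ follow from a parametrized diamond? & Yes, from $\Diamond(\nonM)$\\ \hline
Does one Cohen real force $FCA$? & Yes\\ \hline
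Does $FCA$ hold in the Sacks model? & Yes\\ \hline
Does $FCA$ hold in the random model? & No\\ \hline
Does $\clubsuit$ imply $FCA$? & No, but yes if $\cofM=\omega_1$\\ \hline
Does $FCA$ restrict cardinal invariants? & Yes\\ \hline
\end{tabular}
\end{center}

\section{Notation and preliminaries}

We follow the notation of \cite{CGT}. A natural number is the set of its predecessors, and $LIM$ is the set of nonzero countable limit ordinals. If $A$ is a finite set of ordinals, $A(i)$ is its $i$th element, counting from $0$, and $A[s]=\{A(i)\mid i\in s\}$. We write $A<B$ if all elements of $A$ are below all elements of $B$, and $A\sqsubseteq B$ if $A$ is an initial segment of $B$. A sequence $G_0,\dots,G_{N-1}$ with $N\geq 2$ is a \emph{root-tail-tail system} with root $R$ if $R$ is a proper initial segment of each $G_j$ and $G_0\setminus R<\dots<G_{N-1}\setminus R$. The sets $G_j\setminus R$ are its \emph{tails}.

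For an ordinal $\gamma$, the space $\gamma^\omega$ is the product of discrete spaces, and $[s]$ is the basic open set given by $s\in\gamma^{<\omega}$. The meager and null ideals are $\mathcal{M}$ and $\mathcal{N}$. We use three classical facts. The first two are in \cite[Chapter 2]{BJ} and the third is due to Fremlin \cite{Fremlin}.
\begin{enumerate}[label=(C\arabic*)]
\item $\nonM$ is the least size of a set $X\subseteq\omega^\omega$ such that every $y\in\omega^\omega$ agrees infinitely often with some member of $X$.
\item $\cofM=\max(\mathfrak{d},\nonM)$.
\item There is a family of $\cofM$ dense open subsets of $\omega^\omega$ such that every dense open set contains one of them.
\end{enumerate}

The principle $\clubsuit$ says that there are cofinal sets $A_\delta\subseteq\delta$, for $\delta\in LIM$, such that every uncountable subset of $\omega_1$ contains some $A_\delta$. The principle $\Diamond(\nonM)$ says the following. Let $\Phi$ assign to each element of $2^{<\omega_1}$ a code for a meager $F_\sigma$ subset of $\omega^\omega$, and let $\Phi$ be Borel on each $2^\delta$. Then there is $g:\omega_1\to\omega^\omega$ such that for every $z\in 2^{\omega_1}$ we have $g(\delta)\notin\Phi(z|_\delta)$ for stationarily many $\delta$.

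\section{Construction schemes}\label{schemes}

\begin{definition}[Type]
A type is a sequence $\tau=\{(m_l,n_{l+1},r_{l+1})\}_{l\in\omega}$ of triples of natural numbers such that $m_0=1$, every $r\in\omega$ equals $r_l$ for infinitely many $l$, and for $l\geq1$,
$$n_l\geq 2,\qquad r_l<m_{l-1},\qquad m_l=r_l+n_l(m_{l-1}-r_l).$$
A partition $\mathcal{P}$ of $\omega$ is compatible with $\tau$ if for all $P\in\mathcal{P}$ and $r\in\omega$ there are infinitely many $l\in P$ with $r_l=r$.
\end{definition}

If we first fix the $r_l$ with $r_{l+1}\leq l$, the numbers $n_{l+1}\geq2$ can be chosen freely by recursion. So there are types in which $n_{l+1}$ is as large as we wish in terms of $l$ and $m_l$.

\begin{definition}[Construction scheme, \cite{Tod}]
A construction scheme of type $\tau$ over a set of ordinals $X$ is a family $\F=\bigcup_{l\in\omega}\F_l$, cofinal in $[X]^{<\omega}$, such that $\F_l\subseteq[X]^{m_l}$ and:
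\begin{enumerate}[label=$(\roman*)$]
\item if $E,F\in\F_l$ then $E\cap F\sqsubseteq E,F$,
\item if $l\geq1$, each $F\in\F_l$ is the union of a root-tail-tail system $F_0,\dots,F_{n_l-1}$ of members of $\F_{l-1}$ whose root $R(F)$ has size $r_l$.
\end{enumerate}
We call the $F_j$ the pieces of $F$, and the $F_j\setminus R(F)$ the tails of $F$.
\end{definition}

We need the following facts, which can be found in \cite[Sections 2, 3 and 7]{CGT}. In (F2) and (F3), $\F$ is a scheme over a limit ordinal $\gamma$, and $\alpha<\gamma$.
\begin{enumerate}[label=(F\arabic*)]
\item A set of ordinals $F$ of size $m_l$ carries exactly one scheme $\F(F)$ of type $\tau$. So increasing bijections preserve these schemes, and if $F$ belongs to a scheme $\F$ then $\F(F)=\{E\in\F\mid E\subseteq F\}$. The family $\F(\omega)=\bigcup_l\F(m_l)$ is a scheme over $\omega$. There is also a scheme of type $\tau$ over $\omega_1$.
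\item For every $l$ there is $F\in\F_l$ with $\alpha\in F$. The sets $(\alpha)_l=F\cap(\alpha+1)$ and $(\alpha)^-_l=F\cap\alpha$ do not depend on $F$. The sets $(\alpha)_l$ increase with $l$, and their union is $\alpha+1$.
\item Write $\|\alpha\|_l=|(\alpha)^-_l|$. Then the set
$$C_l(\alpha)=(\alpha)^-_l\cup\big[\alpha,\ \alpha+(m_l-\|\alpha\|_l)\big)$$
belongs to $\F_l$. In particular, $m_l=C_l(0)\in\F_l$.
\end{enumerate}
We write $\alpha\sim_l\beta$ when $(\alpha)^-_l=(\beta)^-_l$. None of these notions changes when $\F$ is enlarged to a scheme over a bigger ordinal.

\begin{lemma}\label{basic}
Let $\F$ be a scheme over a limit ordinal, $k\leq l$ and $F\in\F_l$.
\begin{enumerate}[label=$(\alph*)$]
\item Each point of $F$ lies in a member of $\F_k$ contained in $F$. If $E\in\F_k$ and $\max E\in F$, then $E\subseteq F$; if moreover $k=l-1$, then $E$ is a piece of $F$.
\item $(F(a))^-_k=F[(a)^-_k]$ for $a<m_l$, where $(a)^-_k$ is computed in $\F(\omega)$. Consequently, $\alpha\sim_l\beta$ implies $\alpha\sim_k\beta$.
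\item $C_k(\alpha)\subseteq C_l(\alpha)$ for every $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of $(a)$ follows by iterating $(ii)$. For the second, $E=(\max E)_k\subseteq(\max E)_l\subseteq F$. For the third, apply the second to a piece containing $\max E$. Part $(b)$ follows from $(a)$ and (F1). For $(c)$, take $E\in\F_k$ with $\alpha\in E\subseteq C_l(\alpha)$. Then $m_k-\|\alpha\|_k=|E\setminus\alpha|\leq m_l-\|\alpha\|_l$, and $(\alpha)^-_k\subseteq(\alpha)^-_l$.
\end{proof}

\begin{lemma}\label{gluing}
Let $\mathcal{A}$ be a family of finite sets of ordinals, each of size $m_l$ for some $l$. Suppose that for all $E,E'\in\mathcal{A}$ there is $H\in\mathcal{A}$ with $E,E'\in\F(H)$. Then $\bigcup_{E\in\mathcal{A}}\F(E)$ is a scheme over $\bigcup\mathcal{A}$.
\end{lemma}
\begin{proof}
The family is cofinal because $\mathcal{A}$ is directed. By (F1), any two of its members lie in a single $\F(H)$, where $(i)$ and $(ii)$ hold.
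\end{proof}

We say that $l\geq 1$ is a \emph{turn} of $\xi$ if $\|\xi\|_l=r_l$. In that case, whenever $\xi\in F\in\F_l$, we have $\xi=F_0(r_l)$ and $(\xi)^-_{l-1}=R(F)$. Hence $F_j(r_l)\sim_{l-1}\xi$ for all $j<n_l$. In $\F(\omega)$, each $l$ with $r_l=b$ is a turn of $b$. The next lemma builds a member of a scheme one piece at a time. It will be used once over $\omega$ and once over $\omega_1$.

\begin{lemma}\label{filling}
Let $\F$ be a scheme over a limit ordinal, $l$ a turn of $\xi$, and $\mathcal{E}\subseteq\F_{l-1}$. Suppose that for every $\eta\sim_{l-1}\xi$ there is $E\in\mathcal{E}$ with $E(r_l)\sim_l\eta$. Then some $F\in\F_l$ has all of its pieces in $\mathcal{E}$.
\end{lemma}
\begin{proof}
For $j\leq n_l$ we find $F^j\in\F_l$ with root $(\xi)^-_{l-1}$ whose first $j$ pieces are in $\mathcal{E}$. Let $F^0$ be any member of $\F_l$ containing $\xi$. Given $F^j$ with $j<n_l$, let $\eta=F^j_j(r_l)$. Then $\eta\sim_{l-1}\xi$, so there is $E\in\mathcal{E}$ with $E(r_l)\sim_l\eta$. Take $F^{j+1}\in\F_l$ containing $\max E$. By Lemma \ref{basic}, $E$ is a piece of $F^{j+1}$. Since $F^{j+1}\cap E(r_l)=F^j\cap\eta$, the sets $F^{j+1}$ and $F^j$ have the same root and the same first $j$ pieces, and $E$ is the next piece of $F^{j+1}$.
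\end{proof}

\begin{definition}
Let $l\geq1$ and $n\leq n_l$. A set $F\in\F_l$ captures $c_0,\dots,c_{n-1}$ if there is $c\subseteq m_{l-1}$ with $c\not\subseteq r_l$ and $c_j=F_j[c]$ for all $j<n$. It fully captures them if moreover $n=n_l$. A scheme $\F$ over $\omega_1$ is:
\begin{itemize}
\item $n$-capturing if for every uncountable $\mathcal{S}\subseteq[\omega_1]^{<\omega}$ there are infinitely many $l$ such that some $F\in\F_l$ captures $n$ members of $\mathcal{S}$,
\item $\mathcal{P}$-fully capturing if for every such $\mathcal{S}$ and every $P\in\mathcal{P}$ there are infinitely many $l\in P$ such that some $F\in\F_l$ fully captures members of $\mathcal{S}$,
\item fully capturing if it is $\{\omega\}$-fully capturing.
\end{itemize}
\end{definition}

The axiom $FCA$ says that there is a fully capturing scheme of every type. $FCA(part)$ says that there is a $\mathcal{P}$-fully capturing scheme of every type, for every compatible $\mathcal{P}$. $CA_n$ says that there is an $n$-capturing scheme of every type in which all $n_l\geq n$.

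As in \cite{Tod} and \cite{CGT}, it is enough to verify these properties for families of singletons, which we identify with subsets of $\omega_1$. Indeed, after shrinking $\mathcal{S}$ we may assume that its members have distinct maxima, and that there are $k$ and $s$ with $c=(\max c)_k[s]$ for all $c\in\mathcal{S}$. If $l>k$ and $F\in\F_l$ captures the maxima, say $\max c_j=F_j(a)$, then $c_j=F_j[(a)_k[s]]$ by Lemma \ref{basic}$(b)$.

The following weakening ignores positions. It is the full version, for points, of the $\rho$-part of capturing isolated in \cite{Cruz}.

\begin{definition}
A scheme $\F$ over $\omega_1$ is fully $\rho$-capturing if for every uncountable $S\subseteq\omega_1$ there are $l\geq1$ and $F\in\F_l$ such that $S$ meets every tail of $F$.
\end{definition}

There are then infinitely many such $l$. For given $k$, we may shrink $S$ so that $\|\alpha\|_k$ is constant on $S$, and then no member of $\F_l$ with $l\leq k$ contains two points of $S$.

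\section{A transfer theorem in ZFC}\label{transfer}

Two schemes appear in this section. The first is a given scheme $\G$ over $\omega_1$, of an arbitrary type. We write $M_k$ for the size of the members of $\G_k$. The second is the scheme we want to build. For it we fix a type $\tau=\{(m_l,n_{l+1},r_{l+1})\}_{l\in\omega}$ and a compatible partition $\mathcal{P}=\{P_t\mid t\in\omega\}$, listed possibly with repetitions. The notation $\F(F)$ refers to $\tau$, and $(a)^-_l$, $\|a\|_l$, $C_l(a)$ and $\sim_l$ are computed in the scheme $\F(\omega)$ of type $\tau$.

\begin{definition}
A $(k,k')$-pattern of width $N$ is a root-tail-tail system $G_0,\dots,G_{N-1}$ of members of $\G_k$ contained in $M_{k'}$. A set $S\subseteq\omega_1$ hits the pattern if there is $H\in\G_{k'}$ such that $S$ meets every tail of $H[G_0],\dots,H[G_{N-1}]$.

Given $h:\omega\to\omega$, an $h$-trap in $\G$ consists of numbers $0=k_0<k_1<\dots$ and $(k_i,k_{i+1})$-patterns $D_i$ of width at least $h(M_{k_i})$, such that every uncountable $S\subseteq\omega_1$ hits $D_i$ for infinitely many $i$.
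\end{definition}

\begin{theorem}\label{transfertheorem}
There is $h:\omega\to\omega$, depending only on $\tau$ and $\mathcal{P}$, with the following property. If some scheme over $\omega_1$ has an $h$-trap, then there is a $\mathcal{P}$-fully capturing scheme of type $\tau$.
\end{theorem}

To prove it, we replace each ordinal $\alpha$ by the block $[\omega\cdot\alpha,\,\omega\cdot\alpha+\omega)$ and inflate members of $\G$ to finite schemes of type $\tau$. A set which hits a pattern colours its tails by the positions at which it meets them. We will place the inflated tails so that every such colouring has a monochromatic, fully captured subfamily.

\subsection{A Ramsey property of $\F(\omega)$}

\begin{lemma}\label{room}
Let $B$ be an initial segment of some $E\in\F(\omega)$ of size $m_q$, and let $|B|\leq p<m_q$. There are arbitrarily large $a\in\omega$ with $B\sqsubseteq(a)^-_q$ and $\|a\|_q=p$.
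\end{lemma}
\begin{proof}
The point $b=E(p)$ has both properties. There are infinitely many $t>q$ with $r_t=b$. For each of them, $t$ is a turn of $b$ and $m_{t-1}$ is the first point of the second tail of $m_t$. So $m_{t-1}\sim_{t-1}b$, and hence $m_{t-1}\sim_q b$.
\end{proof}

For $r<m_l$ let $A_{l,r}=\{a\in\omega\mid a\sim_l r\}=\{a\in\omega\mid (a)^-_l=r\}$. This set is infinite by Lemma \ref{room}, and its least element is $r$. For $a\in A_{l,r}$ we have
$$C_l(a)=r\cup[a,\,a+m_l-r).$$
If $0<u<m_l-r$ then $\|a+u\|_l=r+u$, so $a+u\notin A_{l,r}$. Thus the intervals $[a,a+m_l-r)$, for $a\in A_{l,r}$, are pairwise disjoint.

\begin{lemma}\label{ramsey}
Let $r<m_l$, $d\geq 1$ and $P\in\mathcal{P}$. For all large enough $N$ the following holds. Whenever the first $N$ elements of $A_{l,r}$ are coloured with $d$ colours, there are $p\in P$ above $l$, a set $F\in\F(\omega)$ of size $m_p$, and $b_0<\dots<b_{n_p-1}$ of one colour, such that $F$ fully captures $b_0+u,\dots,b_{n_p-1}+u$ for every $u<m_l-r$.
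\end{lemma}
\begin{proof}
By compactness, it suffices to treat a colouring of all of $A_{l,r}$. Choose $b\in A_{l,r}$ and $q\geq l$ so that the $\sim_q$-class of $b$, which is a subset of $A_{l,r}$, takes as few colours as possible. Call the colour of $b$ red. If $\eta\sim_q b$ and $p\geq q$, the $\sim_p$-class of $\eta$ is contained in the $\sim_q$-class of $b$. By minimality it takes the same colours, so it has a red point.

Fix $p\in P$ with $p>q$ and $r_p=b$. Then $p$ is a turn of $b$. Let
$$\mathcal{E}=\{C_{p-1}(a)\mid a\text{ is red and }a\sim_{p-1}b\}.$$
For such $a$ we have $C_{p-1}(a)=r_p\cup[a,\,a+m_{p-1}-r_p)$, and so $C_{p-1}(a)(r_p)=a$. If $\eta\sim_{p-1}b$, there is a red $a\sim_p\eta$, and it satisfies $a\sim_{p-1}b$. Therefore Lemma \ref{filling} applies. It gives $F$ whose pieces are $F_j=C_{p-1}(b_j)$, with each $b_j$ red and $b_j\sim_{p-1}b$. Since $C_l(b_j)\subseteq C_{p-1}(b_j)$, we get $b_j+u=F_j(r_p+u)$ for all $u<m_l-r$.
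\end{proof}

\subsection{Inflating a scheme}

\begin{definition}
An expansion is a triple $(k,l,w)$ where $w:M_k\to\omega\setminus1$ and $\sum_{x<M_k}w(x)=m_l$. For $G\in\G_k$ we let
$$G^w=\{\omega\cdot G(x)+u\mid x<M_k,\ u<w(x)\}.$$
An expansion $(k',l',w')$ refines $(k,l,w)$ if $k<k'$, $l<l'$, and $G^w\in\F(H^{w'})$ whenever $G\in\G_k$, $H\in\G_{k'}$ and $G\subseteq H$.
\end{definition}

The next lemma says that a refinement can move the tails of a pattern to prescribed places.

\begin{lemma}\label{realization}
Let $(k,l,w)$ be an expansion, let $G_0,\dots,G_{N-1}$ be a $(k,k')$-pattern with root $R$, and let $r=\sum_{x<|R|}w(x)$. Let $r=a_0<\dots<a_{N-1}$ be elements of $A_{l,r}$, and let $q\geq l$ be such that $C_l(a_j)\subseteq m_q$ for all $j$. Then there is a refinement $(k',l',w')$ with $\min w'>\min w$ such that for every $H\in\G_{k'}$ there is $K\in\F(H^{w'})$ of size $m_q$ with
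$$K[C_l(a_j)]=(H[G_j])^w\quad\text{for all }j<N.$$
\end{lemma}
\begin{proof}
Let $M=M_{k'}$. It is enough to verify the conclusion, including the definition of refinement, for $H=M$. Indeed, for any other $H$ the increasing bijection $M^{w'}\to H^{w'}$ is $\omega\cdot x+u\mapsto\omega\cdot H(x)+u$, and we can apply (F1) to both types.

For $x<M$ let $\down x=G\cap x$, where $G$ is any member of $\G_k$ containing $x$, and let $v(x)=w(|\down x|)$. So $G^w=\{\omega\cdot x+u\mid x\in G,\ u<v(x)\}$ for each $G\in\G_k$ contained in $M$. Let $U=\bigcup_jG_j$. For $x\in G_j$ put
$$\pi(x)=C_l(a_j)\Big(\sum_{y\in\down x}v(y)\Big),\qquad I_x=[\pi(x),\,\pi(x)+v(x)).$$
When $x\in R$ the sum is below $r$, so $\pi(x)$ does not depend on $j$. The intervals $I_x$ for $x\in R$ partition $r$, and those for $x\in G_j\setminus R$ partition $[a_j,a_j+m_l-r)$. Moreover, $I_y<I_x$ whenever $y<x$ are in $U$.

We choose natural numbers $e(x)$ by recursion on $x<M$. Writing $J_x=[e(x),e(x)+v(x))$ and $J(Y)=\bigcup_{y\in Y}J_y$, we require:
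\begin{enumerate}[label=(\arabic*)]
\item $e(0)=0$, and $e(x)>e(x-1)+v(x-1)$ if $x>0$,
\item $(e(x))^-_l=J(\down x)$,
\item if $x\in U$, then $\|e(x)\|_q=\pi(x)$ and $(e(x))^-_q[I_y]=J_y$ for all $y\in U\cap x$.
\end{enumerate}
We have $|J(\down x)|+v(x)\leq m_l$, and $\pi(x)+v(x)\leq m_q$ when $x\in U$. So by (F3), conditions (2) and (3) respectively imply:
\begin{enumerate}[label=(\arabic*$'$),start=2]
\item $J(\down x)\cup J_x\sqsubseteq C_l(e(x))$,
\item if $x\in U$, then $(e(x))^-_q\cup J_x\sqsubseteq C_q(e(x))$, and $C_q(e(x))[I_y]=J_y$ for all $y\in U\cap(x+1)$.
\end{enumerate}

(Base step) The value $e(0)=0$ satisfies (2). If $0\in U$, then $0\in G_0$ and $\pi(0)=0$, because $C_l(a_0)=m_l$. So (3) holds too.

(Recursion step) Let $x>0$, and suppose first that $x\notin U$. The set $B=J(\down x)$ has fewer than $m_l$ elements. It is empty or, by $(2')$ for $y=\max\down x$, an initial segment of $C_l(e(y))$. Lemma \ref{room}, applied at level $l$ with $p=|B|$, gives $e(x)$ satisfying (1) and (2).

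Suppose now that $x\in G_j$. Let $B=\emptyset$ if $x=\min U$. Otherwise let $B=(e(y))^-_q\cup J_y$ for $y=\max(U\cap x)$, which is a set of size $\pi(y)+v(y)$. In both cases $|B|\leq\pi(x)<m_q$. By $(3')$ and Lemma \ref{room} with $p=\pi(x)$, there is $e(x)$ satisfying (1) and (3). To check (2), let $E=C_q(e(x))$, so that $e(x)=E(\pi(x))$. By Lemma \ref{basic}$(b)$,
$$(e(x))^-_l=E[(\pi(x))^-_l]=E[C_l(a_j)\cap\pi(x)]=\bigcup_{y\in\down x}E[I_y]=J(\down x).$$
This finishes the recursion.

Let $K'=C_q(e(\max U))$. Take $l'>l$ with $K'\subseteq m_{l'}$ and $m_{l'}>e(M-1)+v(M-1)$. Put $e(M)=m_{l'}$ and $w'(x)=e(x+1)-e(x)$. Then $(k',l',w')$ is an expansion, and $w'(x)>v(x)\geq\min w$ for all $x$. The increasing bijection $\phi:M^{w'}\to m_{l'}$ is $\omega\cdot x+u\mapsto e(x)+u$. If $G\in\G_k$ and $G\subseteq M$, then $\phi[G^w]=J(G)$. This set has size $m_l$, so by $(2')$ it equals $C_l(e(\max G))$, which belongs to $\F(m_{l'})$. Hence $G^w\in\F(M^{w'})$. Finally, $K'[C_l(a_j)]=J(G_j)$ by $(3')$, so $K=\phi^{-1}[K']$ is as required.
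\end{proof}

\begin{lemma}\label{limit}
Let $(k_i,l_i,w_i)$, for $i\in\omega$, be expansions, each refining the previous one, with $\min w_i\to\infty$. Then $\bigcup\{\F(G^{w_i})\mid i\in\omega,\ G\in\G_{k_i}\}$ is a scheme of type $\tau$ over $\omega_1$.
\end{lemma}
\begin{proof}
If $i<j$, $G\in\G_{k_i}$, $H\in\G_{k_j}$ and $G\subseteq H$, then $G^{w_i}\in\F(H^{w_j})$. This follows by induction on $j$, since Lemma \ref{basic}$(a)$ gives $G'\in\G_{k_{j-1}}$ with $G\subseteq G'\subseteq H$. By (F2), any finite subset of $\omega_1$ is contained in a member of $\G_{k_j}$ for all large $j$. So Lemma \ref{gluing} applies to the sets $G^{w_i}$. They cover $\omega_1$ because $\min w_i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfertheorem}]
For each $l$, let $N(l)\geq2$ satisfy Lemma \ref{ramsey} for $d=m_l$, all $r<m_l$ and all $P\in\{P_0,\dots,P_l\}$. Only finitely many colourings are involved. Fix a witness $F$ for each choice of $r$, $P$ and colouring. Choose $q(l)\geq l$ so that $m_{q(l)}$ contains all these witnesses, as well as $C_l(a)$ for the first $N(l)$ elements $a$ of each $A_{l,r}$. Call an application of Lemma \ref{realization} \emph{standard} if $N=N(l)$, $q=q(l)$, and the $a_j$ are the first $N(l)$ elements of $A_{l,r}$.

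We define $L(M)$ by recursion on $M\geq1$, starting with $L(1)=0$. Consider all standard applications, for schemes $\G$ of all types, in which $M_{k'}=M$ and $l\leq L(M_k)$. Whether a given $w'$ works depends only on $l$, $w$, the pattern, and the family of members of $\G_k$ contained in $M$. There are finitely many possibilities for these data. So there is a number $L(M)$ such that we can always take $l'\leq L(M)$. Define
$$h(M)=\max\{N(l)\mid l\leq L(M)\}$$
for $M\geq 1$, and $h(0)=0$.

Suppose that $\G$ has an $h$-trap $(k_i,D_i)_{i\in\omega}$. We define expansions $(k_i,l_i,w_i)$ with $l_i\leq L(M_{k_i})$. Let $l_0=0$ and $w_0(0)=1$. At step $i$ the pattern $D_i$ has width at least $N(l_i)$. We obtain the next expansion from a standard application of Lemma \ref{realization} to its first $N(l_i)$ members. Note that $l_i\geq i$ and $\min w_i>i$. Let $\F$ be the scheme given by Lemma \ref{limit}.

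Let $S\subseteq\omega_1$ be uncountable and $t\in\omega$. Fix $u\in\omega$ for which $S'=\{\alpha\mid\omega\cdot\alpha+u\in S\}$ is uncountable. Take any of the infinitely many $i\geq\max(t,u)$ such that $S'$ hits $D_i$, and let $H\in\G_{k_{i+1}}$ witness this. Write $l=l_i$ and $w=w_i$. Let $G_j$, $R$, $r$ and $a_j$ be as in step $i$, and let $K\in\F$ be the set given by Lemma \ref{realization} for $H$.

For $j<N(l)$ choose $\alpha_j\in S'\cap H[G_j\setminus R]$. Since $u<\min w$, the ordinal $\omega\cdot\alpha_j+u$ lies in $(H[G_j])^w=K[C_l(a_j)]$. It is not among the first $r$ points of this set. So there is $u_j<m_l-r$ with
$$K(a_j+u_j)=\omega\cdot\alpha_j+u\in S.$$
Colour $a_j$ with $u_j$. By the choice of $N(l)$ and $q(l)$, there are $p\in P_t$ above $l$ and $F\in\F(m_{q(l)})$ of size $m_p$ which fully captures $n_p$ of the points $a_j+u_j$. Then $K[F]\in\F_p$ fully captures $n_p$ points of $S$. Since $p>i$ and $i$ was arbitrarily large, we are done.
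\end{proof}

\subsection{Equivalent forms of the capturing axioms}

\begin{theorem}\label{equivalence}
The following statements are equivalent:
\begin{enumerate}[label=$(\arabic*)$]
\item $FCA(part)$.
\item $FCA$.
\item For every $h:\omega\to\omega$ there is a fully $\rho$-capturing scheme whose type satisfies $n_{k+1}\geq h(m_k)$ for all $k$.
\item For every $h:\omega\to\omega$, some scheme over $\omega_1$ has an $h$-trap.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2) and (2) implies (3). If $\G$ is as in (3), let $k_i=i$ and let $D_i$ be the sequence of pieces of $M_{i+1}$. This is an $h$-trap. By Theorem \ref{transfertheorem}, (4) implies (1).
\end{proof}

In \cite{Cruz} the implications between capturing axioms are displayed in a diagram, with the comment that they do not reverse. The arrow from $FCA(part)$ to $FCA$ is thus an exception. There is no conflict with the theorem of \cite{CGT2} that a given $n$-capturing scheme may fail to capture with partitions.

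The same method shows that the type plays no role in $CA_n$.

\begin{proposition}
Let $n\geq2$. If there is an $n$-capturing scheme, then $CA_n$ holds.
\end{proposition}
\begin{proof}
Let $\G$ be $n$-capturing and let $\tau$ satisfy $n_l\geq n$ for all $l$. We build expansions with $k_i=i$, starting as before. Given $(k,l,w)$, take as pattern the first $n$ pieces of $M_{k+1}$, or all of them if there are fewer. Let $r$ be as in Lemma \ref{realization}, choose $q>l$ with $r_q=r$, and let $a_j=r+j(m_{q-1}-r)$. Then $a_j\in A_{l,r}$, and $C_l(a_j)$ is an initial segment of the $j$th piece of $m_q$. Lemma \ref{realization} gives the next expansion, and Lemma \ref{limit} gives a scheme of type $\tau$.

Let $S$, $u$ and $S'$ be as in the previous proof of Theorem \ref{transfertheorem}. For infinitely many $k\geq u$, some $H\in\G_{k+1}$ captures points $\alpha_0,\dots,\alpha_{n-1}$ of $S'$. The points $\omega\cdot\alpha_j+u\in S$ have the same position, at least $r$, in the sets $(H_j)^{w_k}=K[C_l(a_j)]$. So $K$ captures them.
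\end{proof}

\section{Capturing schemes from weak diamonds}\label{diamonds}

We will work with the following principle of \emph{nonmeager enumerations}.

\begin{definition}
$NE$ is the statement that there are surjections $x_\delta:\omega\to\delta$, for $\delta\in LIM$, such that $\{x_\delta\mid\delta\in LIM\}$ is nonmeager in $\omega_1^\omega$.
\end{definition}

This is a weak form of Woodin's principle $\Diamond(\omega_1^{<\omega})$ from \cite[Definition 6.37]{Woodin}, whose kinship with $\nonM$ is pointed out in \cite{MHD}.

\begin{proposition}\label{ne}
Each of $\Diamond(\nonM)$ and $\clubsuit+\cofM=\omega_1$ implies $NE$.
\end{proposition}
\begin{proof}
Call $f:\gamma^{<\omega}\to\gamma^{<\omega}$ a \emph{strategy on $\gamma$} if $s\subseteq f(s)$ for all $s$. Say that $x$ \emph{obeys} $f$ if $f(x|_n)\subseteq x$ for infinitely many $n$. Given dense open sets $U_n\subseteq\omega_1^\omega$, there is a strategy with $[f(s)]\subseteq U_0\cap\dots\cap U_{|s|}$ for all $s$, and any $x$ obeying it lies in $\bigcap_nU_n$. So it is enough to find surjections $x_\delta$ such that each strategy on $\omega_1$ is obeyed by one of them. Fix bijections $e_\delta:\omega\to\delta$.

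Assume $\Diamond(\nonM)$. Fix a bijection between $\omega_1$ and $(\omega_1^{<\omega})^2$. For club many $\delta$ it restricts to a bijection between $\delta$ and $(\delta^{<\omega})^2$. If $\delta$ is in this club and $z\in2^\delta$ codes a strategy $f$ on $\delta$, let $\Phi(z)$ be the set of all $y\in\omega^\omega$ such that $e_\delta\circ y$ is not onto $\delta$ or does not obey $f$. This is a meager $F_\sigma$ set, computed from $z$ in a Borel way. In all other cases let $\Phi(z)=\emptyset$. Let $g$ be given by $\Diamond(\nonM)$. Put $x_\delta=e_\delta\circ g(\delta)$ if this function is onto $\delta$, and $x_\delta=e_\delta$ otherwise. If $z$ codes a strategy $f$ on $\omega_1$, then for club many $\delta$ the restriction of $f$ is a strategy on $\delta$ coded by $z|_\delta$. For one such $\delta$ we have $g(\delta)\notin\Phi(z|_\delta)$, and then $x_\delta$ obeys $f$.

Now assume $\cofM=\omega_1$, and let the sets $A_\delta$ witness $\clubsuit$. For $\alpha\in LIM$, the space $Z_\alpha=\alpha^{<\omega}\times(\alpha+1)^\omega$, with discrete first factor, is homeomorphic to $\omega^\omega$. Let $\mathcal{O}_\alpha$ be a family of $\omega_1$ dense open subsets of $Z_\alpha$ as in (C3). For $t\in(\alpha+1)^{<\omega}$ let $\bar t$ be $t$ with all occurrences of $\alpha$ deleted. For $O\in\mathcal{O}_\alpha$ define a strategy on $\alpha$ by $f_O(s)=s^\frown\bar t$, where $t$ is chosen so that $\{s\}\times[t]\subseteq O$. List all the pairs $(\alpha,f_O)$ as $(\alpha_\zeta,f_\zeta)$, for $\zeta<\omega_1$.

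If $\{\alpha_\zeta\mid\zeta\in A_\delta\}$ is not a cofinal subset of $\delta$, let $x_\delta=e_\delta$. Otherwise let $x_\delta=\bigcup_ns_n$, where $s_0=\emptyset$ and $s_{n+1}=f_\zeta(s_n{}^\frown e_\delta(n))$ for some $\zeta\in A_\delta$ for which this is defined. In both cases $x_\delta$ maps $\omega$ onto $\delta$.

Let $f$ be a strategy on $\omega_1$. Call $\zeta$ \emph{correct} if for every $s\in\alpha_\zeta^{<\omega}$ there is $u\supseteq s$ with $f(u)\subseteq f_\zeta(s)$. We claim that if $\alpha\in LIM$ and $\alpha^{<\omega}$ is closed under $f$, then $\alpha=\alpha_\zeta$ for a correct $\zeta$. The set
$$O^*=\bigcup\big\{\{s\}\times[t]\ \big|\ f(u)\subseteq s^\frown\bar t\text{ for some }u\supseteq s\big\}$$
is dense and open in $Z_\alpha$, so it contains some $O\in\mathcal{O}_\alpha$. If $\{s\}\times[t]\subseteq O$, then the point $(s,t^\frown(\alpha,\alpha,\dots))$ is in $O^*$, and this gives $u\supseteq s$ with $f(u)\subseteq s^\frown\bar t$. So the index of $(\alpha,f_O)$ is correct.

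By the claim, there is an uncountable set $X$ of correct indices such that $\max(\zeta,\alpha_\zeta)<\min(\zeta',\alpha_{\zeta'})$ whenever $\zeta<\zeta'$ are in $X$. Take $\delta$ with $A_\delta\subseteq X$. Then $\{\alpha_\zeta\mid\zeta\in A_\delta\}$ is a cofinal subset of $\delta$, and for every $n$ there is $u$ with $s_n\subsetneq u\subseteq f(u)\subseteq s_{n+1}$. Hence $x_\delta$ obeys $f$.
\end{proof}

\subsection{Extending a countable scheme}
Fix a type. Call a scheme over a limit ordinal \emph{good} if each of its points has infinitely many turns. For example, $\F(\omega)$ is good. Goodness is a version of the property $IH_1$, and the next two lemmas restate the extension procedure of \cite{Tod} and \cite[Section 7]{CGT} in the form we need.

Let $\F$ be a good scheme over $\gamma\leq\omega_1$. We preorder $\gamma\times\omega$ by
$$(\eta,l)\leq(\xi,k)\quad\text{if and only if}\quad l\geq k\text{ and }\eta\sim_k\xi.$$
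For $\alpha<\gamma$ and $u,t\in\omega$ let
$$\mathsf{D}_\alpha=\{(\eta,l)\mid\alpha\in(\eta)^-_l\},\qquad \mathsf{T}_{u,t}=\{(\eta,l)\mid l>t\text{ and }\|\eta\|_l+u=r_l\}.$$
A weakly decreasing $\omega$-sequence which meets all these sets will be called \emph{generic for $\F$}.

\begin{lemma}\label{dense}
The sets $\mathsf{D}_\alpha$ and $\mathsf{T}_{u,t}$ are dense. In particular, generic sequences exist when $\gamma$ is countable.
\end{lemma}
\begin{proof}
Fix $(\xi,k)$ and let $\mu=\max(\alpha,\xi)$. Take a turn $l>k$ of $\xi$ with $\alpha,\xi\in(\mu)_{l-1}$, and $F\in\F_l$ containing $\mu$. A piece of $F$ which contains $\mu$ contains $\alpha$ and $\xi$, so it is $F_0$. Then $(F_1(r_l),l)$ is below $(\xi,k)$ and lies in $\mathsf{D}_\alpha$.

Next, take a turn $l>\max(k,t)$ of $\xi+u$ with $[\xi,\xi+u]\subseteq(\xi+u)_l$. Then $\|\xi\|_l+u=\|\xi+u\|_l=r_l$, so $(\xi,l)\in\mathsf{T}_{u,t}$.
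\end{proof}

\begin{lemma}\label{extension}
If $(\xi_n,k_n)_{n\in\omega}$ is generic for $\F$, there is a good scheme $\F'\supseteq\F$ over $\gamma+\omega$ in which $\gamma\sim_{k_n}\xi_n$ for every $n$.
\end{lemma}
\begin{proof}
Let $B_n=(\xi_n)^-_{k_n}$ and $H_n=B_n\cup[\gamma,\,\gamma+(m_{k_n}-|B_n|))$. Let $\phi_n$ be the increasing bijection from $C_{k_n}(\xi_n)$ to $H_n$. It fixes $B_n$ pointwise. If $i\leq n$, then $(\xi_n)^-_{k_i}=B_i$ and $C_{k_i}(\xi_n)\subseteq C_{k_n}(\xi_n)$, so $\phi_n$ maps $C_{k_i}(\xi_n)$ onto $H_i$. Thus $\F(H_n)$ contains $H_i$, and also every member of $\F$ included in $B_n$.

The $B_n$ increase to $\gamma$ because the sequence meets each $\mathsf{D}_\alpha$. If $(\xi_n,k_n)\in\mathsf{T}_{u,t}$, then $k_n>t$ and $H_n(r_{k_n})=\gamma+u$. By Lemma \ref{gluing}, $\F'=\bigcup_n\F(H_n)$ is therefore a scheme over $\gamma+\omega$ which contains $\F$, and in which each $\gamma+u$ has infinitely many turns. Finally, $(\gamma)^-_{k_n}=H_n\cap\gamma=B_n$.
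\end{proof}

\subsection{The construction}

\begin{theorem}[$NE$]\label{rho}
There is a fully $\rho$-capturing scheme of every type.
\end{theorem}
\begin{proof}
Let $\{x_\delta\}_{\delta\in LIM}$ witness $NE$. Fix a bijection $\sigma:\omega_1\to\omega_1\times\omega$ which maps each $\delta\in LIM$ onto $\delta\times\omega$. Given a good scheme over $\gamma$ and $x\in\gamma^\omega$, define a weakly decreasing sequence $q^x$ by $q^x_0=(0,0)$ and
$$q^x_{n+1}=\begin{cases}\sigma(x(n))&\text{if }\sigma(x(n))\leq q^x_n,\\ q^x_n&\text{otherwise.}\end{cases}$$
The pair $q^x_n$ depends only on $x|_n$, and it does not change when the scheme is enlarged.

We build an increasing chain of good schemes $\F^\delta$ over $\delta\in LIM$. We start with $\F(\omega)$ and take unions at limit stages. To pass from $\F^\delta$ to $\F^{\delta+\omega}$, we apply Lemma \ref{extension} to $q^{x_\delta}$ if this sequence is generic for $\F^\delta$, and to an arbitrary generic sequence otherwise. The union $\F$ is a good scheme over $\omega_1$, and from now on we work in $\F$.

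Suppose towards a contradiction that $S\subseteq\omega_1$ is uncountable and that no $F\in\F_l$ with $l\geq 1$ has all of its tails meeting $S$. For $t\in\omega$ let
$$\mathsf{S}_t=\{(\eta,l)\mid l>t\text{ and there are no }\beta\in S,\ \delta\in(\beta)_{l-1}\text{ with }\delta\sim_l\eta\}.$$
We claim that $\mathsf{S}_t$ is dense. Given $(\xi,k)$, take a turn $l>\max(k,t)$ of $\xi$. It suffices to find $\eta\sim_{l-1}\xi$ with $(\eta,l)\in\mathsf{S}_t$. Assume there is none, and let $\mathcal{E}$ be the set of all $E\in\F_{l-1}$ which contain a point $\beta\in S$ with $\beta\geq E(r_l)$. For each $\eta\sim_{l-1}\xi$ there are $\beta\in S$ and $\delta\in(\beta)_{l-1}$ with $\delta\sim_l\eta$. Take $E\in\F_{l-1}$ containing $\beta$. Then $\delta\in E$ and $\|\delta\|_{l-1}=\|\xi\|_{l-1}=r_l$. So $E(r_l)=\delta\sim_l\eta$ and $E\in\mathcal{E}$. By Lemma \ref{filling}, some $F\in\F_l$ has all its pieces in $\mathcal{E}$. Then $S$ meets every tail of $F$, contrary to our assumption. This proves the claim.

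If $\mathsf{D}\subseteq\omega_1\times\omega$ is dense, then $\{x\mid q^x\text{ meets }\mathsf{D}\}$ is dense and open in $\omega_1^\omega$, because any finite sequence can be continued by the code of a suitable element of $\mathsf{D}$. For the same reason, $\{x\mid q^x\text{ meets }\mathsf{D}_{x(n)}\}$ is dense and open for each $n$. By $NE$, there is $\delta\in LIM$ such that $q^{x_\delta}$ meets all the sets $\mathsf{D}_{x_\delta(n)}$, $\mathsf{T}_{u,t}$ and $\mathsf{S}_t$. Since $x_\delta$ is onto $\delta$, this sequence is generic for $\F^\delta$. So it is the one that was used at stage $\delta$.

Take $\beta\in S\setminus\delta$ and $t$ with $\delta\in(\beta)_t$. Let $(\eta,l)\in\mathsf{S}_t$ be a term of $q^{x_\delta}$. Then $\delta\in(\beta)_{l-1}$, and $\delta\sim_l\eta$ by Lemma \ref{extension}. This contradicts the definition of $\mathsf{S}_t$.
\end{proof}

Theorems \ref{equivalence} and \ref{rho} and Proposition \ref{ne} give parts $(a)$ and $(b)$ of the Main Theorem.

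\begin{theorem}\label{main}
$NE$ implies $FCA(part)$. In particular, each of $\Diamond(\nonM)$ and $\clubsuit+\cofM=\omega_1$ implies $FCA(part)$.
\end{theorem}

Call a forcing \emph{canonical} if it is a proper countable support iteration of length $\omega_2$ of Borel partial orders $\mathbb{Q}_\alpha$, each equivalent to $\mathcal{P}(2)^+\times\mathbb{Q}_\alpha$. By \cite[Theorem 6.6]{MHD}, a canonical forcing which forces $\mathfrak{x}\leq\omega_1$ for a Borel invariant $\mathfrak{x}$ also forces $\Diamond(\mathfrak{x})$. This applies to $\nonM$ and the iterations of Sacks and Miller forcing over a model of $CH$.

\begin{corollary}
$FCA(part)$ holds in the Sacks model and in the Miller model.
\end{corollary}

\section{Capturing schemes from one Cohen real}\label{cohen}

The idea of applying a Cohen real to a coherent structure which exists in $ZFC$ comes from the proofs of Shelah's theorem given by Velleman \cite{Velleman} and Todor\v{c}evi\'c \cite{Partitioning}. Some care is needed here, because the type and the partition may be new.

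\begin{theorem}
Cohen forcing forces $FCA(part)$.
\end{theorem}
\begin{proof}
Fix in $V$ any scheme $\G$ over $\omega_1$. We first observe that, given $k\in\omega$ and $N\geq2$, every uncountable $S\subseteq\omega_1$ hits a $(k,k')$-pattern of width $N$ for some $k'$. For $\alpha\in S$ choose $G_\alpha\in\G_k$ containing $\alpha$. By the $\Delta$-system lemma, there are $\alpha_0,\dots,\alpha_{N-1}\in S$ such that the $G_{\alpha_j}$ form a root-tail-tail system with $\alpha_j$ in the $j$th tail. Take $k'$ and $H\in\G_{k'}$ containing these sets, and pull them back to $M_{k'}$.

We force with $\omega^{<\omega}$. Let $\dot h$ be a name for an element of $\omega^\omega$. Working in $V$, we assign to each $s\in\omega^{<\omega}$ a finite sequence $T(s)=(k_0,D_0,k_1,\dots,D_{i-1},k_i)$. Let $T(\emptyset)=(0)$. Suppose that $T(s)$ is defined and ends with $k$.
\begin{itemize}
\item If $s$ does not decide $\dot h(M_k)$, let $T(s^\frown t)=T(s)$ for all $t\in\omega$.
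\item If $s$ forces $\dot h(M_k)=N$, let $T(s^\frown t)$, for $t\in\omega$, list all sequences $T(s)^\frown(D,k')$ in which $D$ is a $(k,k')$-pattern of width at least $N$.
\end{itemize}

Let $S\in V$ be an uncountable subset of $\omega_1$, let $s$ be a condition, and let $k$ be the last entry of $T(s)$. Take $s'\supseteq s$ of least length deciding $\dot h(M_k)$. Then $T(s')=T(s)$. By the observation, there is $t$ such that $T(s'{}^\frown t)$ adds a pattern which $S$ hits.

Let $c$ be the Cohen real and $h$ the interpretation of $\dot h$. By density, $\bigcup_nT(c|_n)$ is an infinite sequence $(k_i,D_i)_{i\in\omega}$, and every uncountable $S\in V$ hits infinitely many $D_i$. The width of $D_i$ is at least $h(M_{k_i})$. Since the forcing is countable, every uncountable subset of $\omega_1$ in $V[c]$ has an uncountable subset in $V$. So this sequence is an $h$-trap in $\G$. As $\dot h$ was arbitrary, statement (4) of Theorem \ref{equivalence} holds in $V[c]$.
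\end{proof}

\section{Capturing and cardinal invariants}\label{limits}

The optimality of $\Diamond(\nonM)$ comes from an elementary property of the functions $\Xi_\alpha$ of \cite{CGT}, which record the pieces containing $\alpha$.

\begin{theorem}[$FCA$]\label{invariants}
$\covN=\omega_1$ and $\cofM=\mathfrak{d}$.
\end{theorem}
\begin{proof}
Given $b\in\omega^\omega$, take a fully capturing scheme $\F$ with $n_l>b(l)$ for all $l\geq1$. For $\alpha<\omega_1$ let $z^b_\alpha(l)=j$ if $\alpha$ lies in the $j$th tail of a member of $\F_l$, and let $z^b_\alpha(l)=0$ if there is no such $j$. This is well defined, since $j$ is determined by $\|\alpha\|_l$.

We claim that every $y\leq^*b$ agrees infinitely often with some $z^b_\alpha$. Otherwise there are $t\in\omega$ and an uncountable $S$ such that $z^b_\alpha(l)\neq y(l)$ and $y(l)<n_l$ for all $\alpha\in S$ and $l>t$. But $S$ meets every tail of some $F\in\F_l$ with $l>t$, including the tail with index $y(l)$. This is a contradiction.

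Take $b(l)=2^l$, and give $\prod_l(2^l+1)$ the product of the uniform measures. By the Borel--Cantelli lemma, the points which agree infinitely often with a fixed $z^b_\alpha$ form a null set. By the claim, these $\omega_1$ null sets cover the space. So $\covN=\omega_1$. Letting $b$ range over a dominating family, (C1) gives $\nonM\leq\mathfrak{d}$. By (C2), $\cofM=\mathfrak{d}$.
\end{proof}

\begin{corollary}
$FCA$ fails in the random model, and it does not follow from $\clubsuit$.
\end{corollary}
\begin{proof}
In the random model $\covN=\omega_2$. Brendle \cite{Brendle} proved that $\clubsuit$ is consistent with $\covN>\omega_1$.
\end{proof}

In the following situations our sufficient condition and our necessary condition coincide.

\begin{corollary}
Assume $\mathfrak{d}=\omega_1$ and $\clubsuit$. Then $FCA$, $NE$ and $\nonM=\omega_1$ are equivalent. Likewise, a canonical forcing which forces $\mathfrak{d}=\omega_1$ forces $FCA$ if and only if it forces $\nonM=\omega_1$.
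\end{corollary}
\begin{proof}
If $\mathfrak{d}=\omega_1$, then $FCA$ implies $\nonM=\omega_1$ by Theorem \ref{invariants}. For the other implications use (C2), \cite[Theorem 6.6]{MHD}, Proposition \ref{ne} and Theorem \ref{main}.
\end{proof}

We can now finish the proof of the Main Theorem.

\begin{corollary}
Each of $\Diamond(\nonM)$, $\Diamond(\cofM)$ and $\Diamond(\cofN)$ implies $FCA(part)$. It is consistent that $FCA$ fails while $\Diamond(\mathfrak{x})$ holds for all the other seven invariants $\mathfrak{x}$ of Cicho\'n's diagram.
\end{corollary}
\begin{proof}
The inequalities of the diagram are witnessed by Borel Tukey maps, so $\Diamond(\cofM)$ and $\Diamond(\cofN)$ imply $\Diamond(\nonM)$ (see \cite[Section 4]{MHD}). Now apply Theorem \ref{main}.

Over a model of $CH$, the countable support iteration of length $\omega_2$ of the proper Borel forcing $\mathbf{PT}_{f,g}$ forces
$$\covN=\nonN=\mathfrak{d}=\omega_1<\nonM$$
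(see \cite[Chapter 7]{BJ}). Replacing each iterand by the disjoint sum of countably many copies of itself does not affect its preservation properties, and it makes the iteration canonical. Each of the other seven invariants is at most $\covN$, $\nonN$ or $\mathfrak{d}$, so its diamond holds by \cite[Theorem 6.6]{MHD}. Since $\mathfrak{d}<\cofM$, $FCA$ fails by Theorem \ref{invariants}.
\end{proof}

\section{Final remarks and open problems}

Theorem \ref{invariants} uses types in which $n_l$ grows quickly. It says nothing about $CA_n$, and we have not determined the optimal diamond for those axioms.

\begin{problem}
Does $\Diamond(\mathfrak{b})$ or $\Diamond(\mathfrak{d})$ imply $CA_2$? Does $\clubsuit$?
\end{problem}

Our optimality result concerns Cicho\'n's diagram. We do not know if it extends to all Borel invariants.

\begin{problem}
Is there a Borel invariant $\mathfrak{x}$, consistently smaller than $\nonM$, such that $\Diamond(\mathfrak{x})$ implies $FCA$?
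\end{problem}

The principle $NE$ is not necessary for $FCA$. It implies $\nonM=\omega_1$, since $\omega^\omega$ is a continuous open image of $\omega_1^\omega$. On the other hand, adding one Cohen real to a model of $MA+\neg CH$ gives $FCA$ together with $\nonM>\omega_1$. We do not know what happens when the continuum is small.

\begin{problem}
Does $FCA+CH$ imply $NE$?
\end{problem}

\end{document}
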